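# A short proof of the main theorem on incircular nets

Claude

*Autonomous unpublished manuscript*

**Abstract**

An incircular net is a grid of straight lines in which every cell has an inscribed circle. Akopyan and Bobenko proved ten properties of such nets, among them that the lines touch a conic and the diagonals lie on confocal conics. We derive all ten from equal tangent segments, Pitot's criterion and linear algebra in dimension three. The main step is an identity showing that the squared radius of each incircle is the value of one fixed quadratic polynomial at its center. No genericity assumption is made.

## 1 Introduction

Incircular nets (IC-nets) go back to Böhm [6]. Their geometry is collected in the main theorem of Akopyan and Bobenko [1, Theorem 2.1]. The proof there starts from a Poncelet-type lemma on pencils of conics, deduces the Graves–Chasles theorem in both directions, and spreads tangency to a conic from cell to cell. It then calls on Ivory's theorem, on Ivory's affine map between confocal conics, on billiards and on checkerboard nets.

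Several other approaches are known. Izmestiev and Tabachnikov [7] obtain the incircles and Ivory's theorem from the integrability of billiards. Stachel [9, 10] works with dual pencils of conics. In these papers the confocal conics are given in advance. Bobenko, Schief and Techter [5] use pencils of quadrics in Laguerre geometry and elliptic functions; see also [3]. The net of circle centers is treated with elliptic functions in [4] and projectively in [2].

The proof given here rests on three short lemmas, each checked on one, two or four cells. The central one produces a quadratic polynomial $q$ whose value at each circle center is the squared radius. The hyperboloid of [1] is $z^2=q$. The conic touching the lines comes from inverting the matrix of $q$. Subtracting the quadratic part of $q$ from the Euclidean metric turns the centers into an IC-net. None of the theories listed above is assumed. The only geometric theorem we quote is *Pitot's criterion*: a convex quadrilateral has an incircle if and only if its two sums of opposite sides are equal [8].

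Three ingredients are borrowed, and we include their proofs. The constancy of tangent lengths in Lemma 2.2, with its elementary explanation, was observed for Poncelet grids by Stachel [9, Section 3.1]. The pencil relation (8) is the classical source of Chasles' theorem, see [9, 10]. The proof of (vii) is the homothety argument of [1]. What appears to be new is the construction of $q$ by identity (4), its two corollaries, and the observation that the coefficients in (7) depend on $i-j$ only. We treat Euclidean IC-nets, and not the checkerboard or non-Euclidean nets also studied in [1].

## 2 Incircular nets

### 2.1 Main theorem

Let $\mathbb P\subset\mathbb Z^2$ be a finite or infinite rectangle, and let $f:\mathbb P\to\mathbb R^2$. We use the following terms:

- the points $f_{i,j}=f(i,j)$ are the *vertices*;
- $\square^c_{i,j}=(f_{i,j},f_{i+c,j},f_{i+c,j+c},f_{i,j+c})$, $c\ge1$, is a *net-square*, and $\square_{i,j}=\square^1_{i,j}$ is a *cell*;
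- a *diagonal* consists of the vertices with a given value of $i+j$, or of $i-j$, provided there are at least two of them.

**Definition 2.1.** The map $f$ is an *IC-net* if

(i) the vertices with fixed $i$ lie in their natural order on a line $\ell_i$, and those with fixed $j$ lie in their natural order on a line $m_j$;

(ii) each cell $\square_{i,j}$ is a convex quadrilateral with an incircle. Its center is denoted by $o_{i,j}$ and its radius by $r_{i,j}$.

We describe conics by their tangents. Let $V$ be the three-dimensional space of affine functions on the plane, and put $E(X)=|\nabla X|^2$ for $X\in V$. A conic $\alpha$ is given by a nonzero quadratic form $A$ on $V$, and the line $X=0$ touches it if $A(X)=0$. The confocal conics are given by the forms $A-\lambda E$. As usual, axes of symmetry of $\alpha$ count as degenerate confocal conics. A point $p$ defines the linear form $\hat p(X)=X(p)$. Thus $\hat p\,\hat p'$ is a pair of points, and $\hat o^2-r^2E$ is a circle.

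**Theorem 2.1** (Akopyan–Bobenko)**.** *An IC-net with at least three lines in each family has the following properties.*

*(i) Its lines touch a conic $\alpha$, which is nondegenerate or is a pair of points, possibly at infinity.*

*(ii) Every diagonal lies on a conic confocal with $\alpha$.*

*(iii) Every net-square has an incircle.*

*(iv) $|f_{i-c,j}f_{i+c,j}|=|f_{i,j-c}f_{i,j+c}|$.*

*(v) The cross ratio of $f_{i,j_1},\dots,f_{i,j_4}$ does not depend on $i$, and that of $f_{i_1,j},\dots,f_{i_4,j}$ does not depend on $j$.*

*(vi) Let $C_k$ be the conic of the diagonal $i+j=k$. If $C_k$ and $C_{k+2l}$ are nondegenerate, some affine transformation takes $C_k$ to $C_{k+2l}$ and takes $f_{i,j}$ to $f_{i+l,j+l}$ whenever $i+j=k$ and both vertices exist. The diagonals $i-j=\mathrm{const}$ have the analogous property.*

*(vii) The four lines joining corresponding vertices of $\square^c_{i,j}$ and $\square^{c+2l}_{i-l,j-l}$ are concurrent.*

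*(viii) The points $(o_{i,j},r_{i,j})\in\mathbb R^3$ lie on a one-sheeted hyperboloid. It becomes a hyperbolic paraboloid if $\alpha$ is a parabola, and a plane if $\alpha$ is a pair of points.*

*(ix) The centers $o_{i,j}$ with a given value of $i+j$, or of $i-j$, lie on a conic.*

*(x) The centers form an affine image of an IC-net.*

Up to vertical scaling, the points in (viii) are the apexes of the cones of fixed slope over the incircles. The three-line assumption and the degenerate cases in (vi) and (viii) are tacit in [1]. Section 3 explains why they have to be stated.

The theorem is proved in Section 2.5, after the three lemmas.

### 2.2 Tangent lengths

**Lemma 2.2.** *(a) If two cells share an edge, the external common tangent segments of their incircles are as long as this edge.*

*(b) There are positive numbers $a_s,b_t$ such that the tangent lengths from $f_{i,j}$, $f_{i+1,j}$, $f_{i+1,j+1}$, $f_{i,j+1}$ to the incircle of $\square_{i,j}$ are, respectively,*
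$$a_{i+j},\qquad b_{i-j},\qquad a_{i+j+1},\qquad b_{i-j-1}.\tag{1}$$

*Proof.* Let $x,y$ be the tangent lengths from the two ends of the common edge to one circle, and $x',y'$ those to the other. The edge has length $x+y=x'+y'$. The two external tangent segments have length $x+x'=y+y'$. Hence $x=y'$ and $y=x'$, which gives (a).

Now regard (1) as a labeling of the tangent lengths. The equalities just proved say that lengths with the same label in adjacent cells agree. The cells carrying a given label form a connected staircase, and (b) follows. □

Let $f_{i,j}$ be an interior vertex, $s=i+j$ and $t=i-j$. The four surrounding centers lie on the two angle bisectors at $f_{i,j}$, so
$$\begin{aligned}o_{i,j}&=f_{i,j}+a_su,&\qquad o_{i-1,j-1}&=f_{i,j}-a_{s-1}u,\\ o_{i,j-1}&=f_{i,j}+b_tv,& o_{i-1,j}&=f_{i,j}-b_{t-1}v.\end{aligned}\tag{2}$$
Here $u$ and $v$ point along the bisectors, and their orthogonal projections to $\ell_i$ have length 1. In particular, these four centers form a convex quadrilateral.

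### 2.3 The radius polynomial

Let $L_i,M_j\in V$ be the signed distances to $\ell_i,m_j$. The cells are convex and the vertices are ordered, so we can choose the signs in such a way that $L_i(f_{i',j'})$ has the sign of $i'-i$ and $M_j(f_{i',j'})$ has the sign of $j'-j$. Consequently net-squares are convex, and a cell meets no lines of the net except its four sides. Any three of the functions $L_i,M_j$, not all from one family, are linearly independent, since two lines of one family cross a line of the other at distinct points.

Put $B_i=L_i+L_{i+1}$ and $D_j=M_j+M_{j+1}$. We have
$$L_i=-L_{i+1}=M_j=-M_{j+1}=r_{i,j}\quad\text{at }o_{i,j}.\tag{3}$$
Thus $B_i=0$ and $D_j=0$ are the lines through the centers in a column and in a row.

We will use twice the following fact. In dimension three, the quadratic forms vanishing on four vectors, any three of which are independent, make up a two-dimensional space. To see this, take three of the vectors as a basis.

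**Lemma 2.3.** *There are a polynomial $q$ of degree at most two and numbers $\kappa_i,\kappa'_j>0$ such that, for all interior indices $i$ and $j$,*
$$q=L_i^2-\kappa_iB_{i-1}B_i=M_j^2-\kappa'_jD_{j-1}D_j.\tag{4}$$

*Proof.* The polynomials $B_{i-1}B_i$ and $D_{j-1}D_j$ define the two pairs of opposite sides of the quadrilateral (2). The polynomial $L_i^2-M_j^2$ also vanishes at its four vertices. Therefore
$$L_i^2-M_j^2=\kappa B_{i-1}B_i-\kappa'D_{j-1}D_j$$
for some numbers $\kappa,\kappa'$. Evaluate this at the point $p$ of the edge $f_{i,j}f_{i,j+1}$ where $D_j$ changes sign:
$$\kappa=-\frac{M_j(p)^2}{L_{i-1}(p)L_{i+1}(p)}>0.$$
If $f_{i,j+1}$ is also interior, its identity can be evaluated at the same point $p$. This gives the same $\kappa$, because $M_{j+1}(p)=-M_j(p)$. So $\kappa$ depends on $i$ only. Likewise $\kappa'$ is positive and depends on $j$ only.

The two expressions in (4) are therefore equal, the first is independent of $j$, and the second is independent of $i$. □

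Every column and every row of cells borders an interior line. Hence
$$q=L_i^2=L_{i+1}^2\ \text{ on }B_i=0,\qquad q=M_j^2=M_{j+1}^2\ \text{ on }D_j=0.\tag{5}$$
In particular $q(o_{i,j})=r_{i,j}^2$. Denote by $S$ the homogeneous quadratic part of $q$.

**Corollary 2.4.** *The form $G(w)=|w|^2-S(w)$ is positive definite. In the metric $G$, the distance between the centers of two adjacent cells equals the Euclidean length of their common edge.*

*Proof.* Let $o,o'$ be the centers and $r,r'$ the radii. Comparing quadratic terms in (5) gives $S(o-o')=(r-r')^2$. So $G(o-o')=|oo'|^2-(r-r')^2$ is the squared length of the external tangent segment. By Lemma 2.2(a) it is the squared length of the common edge.

For positivity, take $u,v$ from (2). By (4),
$$G(u)=|u|^2-(\partial_uL_i)^2+\kappa_i\,\partial_uB_{i-1}\,\partial_uB_i=1+\kappa_i\,\partial_uB_{i-1}\,\partial_uB_i>1.$$
Indeed, $B_{i-1}>0>B_i$ at $f_{i,j}$, while $B_{i-1}(o_{i-1,j-1})=B_i(o_{i,j})=0$, so both derivatives are positive. In the same way $G(v)>1$. By the first paragraph and (1),
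$$G(a_su-b_tv)=(a_s+b_t)^2,\qquad G(a_{s-1}u+b_tv)=(a_{s-1}+b_t)^2.$$
For the associated bilinear form these give $G(u,v)>-1$ and $G(u,v)<1$, respectively. Thus $G(u,v)^2<1<G(u)G(v)$. □

Let $Q$ be the symmetric matrix of $q$ in the coordinates $(x,y,1)$. Write elements of $V$ as columns of coefficients, so that $E=\operatorname{diag}(1,1,0)$.

**Corollary 2.5.** *One of the following holds.*

*(a) $Q$ is invertible, and $A=Q^{-1}-E$ is a nondegenerate form vanishing on all $L_i$ and $M_j$.*

*(b) $q=N^2$ for some $N\in V$, and each family of lines passes through one point, possibly at infinity.*

*Proof.* Let $X$ be any of the functions $L_i,M_j$. By (5), $q-X^2$ vanishes on a line, so it is a product of two affine functions. Its matrix is therefore singular:
$$0=\det(Q-XX^T)=\det Q-X^T\operatorname{adj}(Q)\,X.\tag{6}$$

If $Q$ is invertible, this says $A(X)=0$, because $E(X)=1$. Moreover $\det(QA)=\det(I-QE)=\det G\ne0$.

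If $Q$ has rank two, then $\operatorname{adj}Q$ has rank one, and (6) puts all $L_i,M_j$ in one plane of $V$. This is impossible, since they span $V$.

Otherwise $q=N^2$, as $q$ is positive at the centers. Then $(L_i-N)(L_i+N)=\kappa_iB_{i-1}B_i$. So the factors $L_i\pm N$ are, in some order, nonzero multiples of $B_{i-1}$ and $B_i$. Adding them gives a linear relation among $L_{i-1},L_i,L_{i+1}$ whose outer coefficients are nonzero. Hence all $L_i$ lie in one plane of $V$. The same applies to the $M_j$. □

In case (b) let $A$ be the product of two linear forms defining these two planes. In both cases $A$ is nonzero and vanishes on all $L_i,M_j$. We take $\alpha$ to be the conic given by $A$.

### 2.4 The conic of a diagonal

**Lemma 2.6.** *There are numbers $\lambda_s$ and nonzero numbers $\beta_t,\gamma_t$ such that, for every cell $\square_{i,j}$,*
$$A-\lambda_{i+j+1}E=\gamma_{i-j}\,\hat f_{i+1,j}\,\hat f_{i,j+1}+\beta_{i-j}\,\hat o_{i,j}^2,\qquad \lambda_{i+j+1}=-\beta_{i-j}\,r_{i,j}^2.\tag{7}$$

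*Proof.* Let $p,p'$ be opposite vertices of a cell whose incircle has center $o$ and radius $r$. The independent forms $\hat p\,\hat p'$ and $\hat o^2-r^2E$ vanish on the four sides, and so does $A$. Hence
$$A=\gamma\,\hat p\,\hat p'+\beta\,(\hat o^2-r^2E).\tag{8}$$
A fifth line of the net misses the cell, so neither of the two forms vanishes on it. Since $A$ does, $\beta\gamma\ne0$.

On a line through $p$ or $p'$ at distance $h$ from $o$, the ratio $A/E$ equals $\beta(h^2-r^2)$. In particular it equals $-\beta r^2$ on both interior bisectors $po$ and $p'o$. Apply this to both pairs of opposite vertices of every cell. We find that the value of $A/E$ on $L_i+M_j$ depends only on $i+j$, and its value on $L_i-M_j$ depends only on $i-j$. Call these values $\lambda_{i+j}$ and $\mu_{i-j}$.

Now take $p=f_{i+1,j}$ and $p'=f_{i,j+1}$. The interior and exterior bisectors at $p$ give
$$\lambda_{i+j+1}=-\beta r^2,\qquad \mu_{i-j+1}=\beta\,(|po|^2-r^2)=\beta\, b_{i-j}^2.$$
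So $\beta$ depends only on $i-j$. Evaluating (8) on the constant function 1 gives $\gamma=A(1)-\beta$, so the same is true of $\gamma$. □

### 2.5 Proof of Theorem 2.1

Reversing the direction of $j$ exchanges the two families of diagonals, so we consider only the diagonals $i+j=k$. Put $A_k=A-\lambda_kE$.

**(i)** This is Corollary 2.5.

**(ii)** Consider the cells with $i+j+1=k$. By (7), $A_k$ is nondegenerate exactly when $f_{i+1,j},f_{i,j+1},o_{i,j}$ are not collinear. In that case invert the matrix of (7). In barycentric coordinates with respect to these three points, the conic $C_k$ given by $A_k$ has the equation
$$4\beta_{i-j}\,xy+\gamma_{i-j}\,z^2=0.\tag{9}$$
It contains $f_{i+1,j}$ and $f_{i,j+1}$, and hence the whole diagonal.

If $A_k$ is degenerate, all these triples are collinear. By (2), consecutive triples lie on the same line, which we take as $C_k$. Reflection in this line fixes the three points in (7), so it preserves $A_k$. It also preserves $E$, and hence $A$. Thus $C_k$ is an axis of $\alpha$.

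**(iii), (iv)** Choose increasing sequences with $U_{s+1}-U_s=a_s$ and $W_{t+1}-W_t=b_t$. Label $f_{i,j}$ by $(s,t)=(i+j,i-j)$. Summing the edge lengths given by (1), we see that two vertices on one line of the net are at distance
$$|U_s-U_{s'}|+|W_t-W_{t'}|.$$
Both sums of opposite sides of $\square^c_{i,j}$ therefore equal $U_{s+2c}-U_s+W_{t+c}-W_{t-c}$, and Pitot's criterion gives (iii). Both segments in (iv) have length $U_{s+c}-U_{s-c}+W_{t+c}-W_{t-c}$.

**(v)** This is the standard projective property of tangents to a conic, and here is a direct check. Take the basis $L=L_i$, $L'=L_{i'}$, $M=M_{j_1}$ of $V$. For $j\ne j_1$ write $M_j=xL+yL'+zM$; then $xyz\neq0$. The functions $L'/M$ and $L/M$ are projective coordinates on $\ell_i$ and $\ell_{i'}$. Their values at $f_{i,j}$ and $f_{i',j}$ are $\xi_j=-z/y$ and $\xi'_j=-z/x$. Dividing $A(M_j)=0$ by $2xy$ gives
$$A(L,M)\,\xi_j+A(L',M)\,\xi'_j=A(L,L').$$
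This relation is nontrivial since $A\ne0$. The $\xi_j$ are distinct, as are the $\xi'_j$, so both coefficients on the left are nonzero. Also $\xi_{j_1}=\xi'_{j_1}=\infty$. Hence $\xi_j\mapsto\xi_j'$ preserves cross ratios. The other family is treated in the same way.

**(vi)** Suppose first that at least two vertices have prescribed images. Then there are cells $\square_{i,j}$ and $\square_{i+l,j+l}$ with $i+j+1=k$. Let $\varphi$ be the affine transformation taking $f_{i+1,j},f_{i,j+1},o_{i,j}$ to the corresponding points of the second cell. The coefficients in (7) are the same for both cells, so the substitution $\hat p\mapsto\widehat{\varphi(p)}$ turns $A_k$ into $A_{k+2l}$. In particular $\varphi(C_k)=C_{k+2l}$.

Pass to the next pair of corresponding cells along the two diagonals, in either direction. By (2), the vertex shared by consecutive cells divides the segment between their centers in a ratio depending only on $i-j$. So $\varphi$ maps the new center correctly. Now compare (7) for the two new cells, applying $\varphi$ to the first. Cancel the square of the center and then the factor of the shared vertex. What remains says that $\varphi$ maps the new vertex correctly. Induction gives the claim.

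If at most one image is prescribed, it suffices to show that the two conics have the same affine type, since the affine symmetries of a nondegenerate conic act transitively on it. On the line at infinity $x+y+z=0$, the form (9) has discriminant $16\beta_{i-j}A(1)$. By the second equation in (7), the sign of $\beta_{i-j}$ is constant along diagonals of cells in both directions. It therefore depends only on the parity of $i+j$, and the types agree.

**(vii)** We may assume $l>0$. Let $(o,r)$ and $(O,R)$ be the centers and radii of the incircles of the inner and outer net-squares, and let $p,P$ be corresponding vertices. They are opposite vertices of a net-square of size $l$, which has an incircle $(o',r')$ by (iii). The homotheties at $p$ and $P$ give
$$\frac{p-o}{r}=\frac{o'-p}{r'},\qquad \frac{O-P}{R}=\frac{o'-P}{r'}.$$
Subtracting, we get $\frac or+\frac OR=\frac pr+\frac PR+\frac{p-P}{r'}$. So all four lines $pP$ contain the point $(Ro+rO)/(R+r)$.

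**(viii)** By (5), the quadric $z^2=q(x,y)$ contains the lines $\{B_i=0,\ z=L_i\}$, and with them all points $(o_{i,j},r_{i,j})$. In case (a) of Corollary 2.5 it is nondegenerate. It is then a one-sheeted hyperboloid if $\det S\ne0$, and a hyperbolic paraboloid if $\det S=0$. Since $A(1)=\det S/\det Q$, the latter happens exactly when $\alpha$ touches the line at infinity.

In case (b), $N=\pm L_i$ on $B_i=0$ and $N=\pm M_j$ on $D_j=0$. So the sign in $r_{i,j}=\pm N(o_{i,j})$ is constant along rows and columns, and the points are coplanar.

**(x)** By Corollary 2.4 there is an invertible linear map $T$ with $|Tw|^2=G(w)$. The centers lie on the lines $B_i=0$ and $D_j=0$, in their natural order because the lines of the net separate them. Each quadrilateral (2) is convex, and its image under $T$ has consecutive sides
$$a_s+b_t,\qquad b_t+a_{s-1},\qquad a_{s-1}+b_{t-1},\qquad b_{t-1}+a_s.$$
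By Pitot's criterion the points $To_{i,j}$ form an IC-net.

**(ix)** Apply (ii) to the net $To_{i,j}$ and map back by $T^{-1}$. If this net has only two lines in some family, its diagonals have two points and there is nothing to prove. □

## 3 Degenerate nets

The qualifications in Theorem 2.1 are needed for the statement to be true.

In a net with a single row of cells, the last transversal line can be rolled along its circle while all other lines stay fixed. So (i) requires three lines in each family.

For (vi) and (viii), fix a segment $PP'$ and define $\theta_i$ by $\tan(\theta_i/2)=2^{-i}$ for $i\ge1$. On one side of $PP'$, let $f_{i,j}$ be the apex of the triangle with base angles $\theta_i$ at $P$ and $\theta_j$ at $P'$. By the half-angle formulas, $|f_{i,j}P|+|f_{i,j}P'|$ depends only on $i+j$, and $|f_{i,j}P|-|f_{i,j}P'|$ depends only on $i-j$. This gives Pitot's equality in every cell, so $f$ is an IC-net.

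Here $\alpha$ is the pair $P,P'$. The points $(o_{i,j},r_{i,j})$ form a planar grid, which lies on no hyperboloid. The diagonal $i-j=0$ is straight, while the diagonal $i-j=2$ lies on a nondegenerate hyperbola, so no affine transformation relates them.

When all the $C_k$ are lines, as in the square grid, (vi) does hold. The centers $o_{i,j}$ with $i+j=k$ lie on $C_{k+1}$, so their cells are kites. Reflection in $C_{k+1}$ then takes $C_k$ to $C_{k+2}$ and $f_{i,j}$ to $f_{i+1,j+1}$, and one composes these reflections.
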